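\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sh}{^{\sharp}}
\newcommand{\fl}{^{\flat}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{Claim #1:} \emph{#2}\par\smallskip\noindent}

\begin{document}

\title{On the Rigidity of Normal Subgroups of Handlebody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
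\maketitle

\begin{abstract}
Let $N$ be a normal subgroup of the mapping class group of a genus $g$ handlebody, with an element which is supported in a subhandlebody of genus $k$ and has infinite order modulo the boundary twist. For $g\geq 4k^2+6$ we prove that every injective homomorphism from a finite index subgroup of $N$ to the extended mapping class group of the boundary is a conjugation, and that all commensurations of $N$ come from homeomorphisms of the handlebody. If $N$ lies in the twist group, the second conclusion holds for $g\geq 2k+4$ and can fail for $g=2k-1$.
\end{abstract}

\section{Definitions and statements of results}

Let $H_g$ be a handlebody of genus $g$ and $S=\partial H_g$. We write $\Mod(S)$ and $\Mod(H_g)$ for the groups of orientation preserving mapping classes, and $\Mod^{\pm}(S)$ and $\Mod^{\pm}(H_g)$ for the extended groups. All four are viewed as subgroups of $\Mod^\pm(S)$. A \emph{meridian} is an essential simple closed curve in $S$ which bounds a disk in $H_g$.

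The handlebody group has many normal subgroups of infinite index. The twist group $\Tw(H_g)$ is the kernel of $\Mod(H_g)\to\Out(\pi_1H_g)$, and is generated by the Dehn twists about meridians (see \cite{Lu}). It contains the group $K(H_g)$ generated by the twists about separating meridians. The Torelli group $I(H_g)$ is the kernel of the action of $\Mod(H_g)$ on $H_1(S;\mathbb Z)$. We ask whether such a group $N$ remembers the handlebody. This is measured by $\Aut(N)$ and by the abstract commensurator $\Comm(N)$, the group of isomorphisms between finite index subgroups of $N$ up to agreement on a finite index subgroup.

\begin{definition}\label{genus}
Let $2\leq k<g$ and let $X\subset S$ be a subsurface of genus $k$ bounded by a separating meridian. A normal subgroup of $\Mod(H_g)$ has \emph{genus at most $k$} if it contains an element which is supported in $X$ and restricts to a mapping class of infinite order of the interior of $X$.
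\end{definition}

One element suffices, and it may be pseudo-Anosov on $X$. The subgroup is not assumed to contain any power of a Dehn twist. Our main result is

\begin{theorem}\label{main}
Let $N$ be a normal subgroup of $\Mod(H_g)$ of genus at most $k$, where $g\geq 4k^2+6$, and let $\Delta\leq\Mod^\pm(S)$ be commensurable with $N$. Every injective homomorphism $\phi:\Delta\to\Mod^\pm(S)$ is conjugation by a unique $h\in\Mod^\pm(S)$. If $\phi(\Delta)\subset\Mod^\pm(H_g)$, then $h\in\Mod^\pm(H_g)$.
\end{theorem}

Inside the twist group, isomorphisms are geometric as soon as $X$ is a little less than half of the surface.

\begin{theorem}\label{half}
Let $N,N'$ be normal subgroups of $\Mod(H_g)$. Assume that $N$ has genus at most $k$, that $g\geq 2k+4$ and that $N'\subset\Tw(H_g)$. Every isomorphism from a finite index subgroup of $N$ onto a finite index subgroup of $N'$ is conjugation by a unique element of $\Mod^\pm(H_g)$.
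\end{theorem}

These theorems give

\begin{corollary}\label{comm}
Let $N$ be normal in $\Mod^\pm(H_g)$, with $N\cap\Mod(H_g)$ of genus at most $k$. If $g\geq 4k^2+6$, or if $N\subset\Tw(H_g)$ and $g\geq 2k+4$, then the natural maps
\[
\Mod^\pm(H_g)\longrightarrow\Aut(N)\longrightarrow\Comm(N)
\]
are isomorphisms. In the first case $N$ is the only subgroup of $\Mod^\pm(H_g)$ isomorphic to $N$; in particular, $N$ is co-Hopfian.
\end{corollary}

\begin{corollary}\label{examples}
For $g\geq 8$,
\[
\Comm(K(H_g))\cong\Aut(K(H_g))\cong\Mod^\pm(H_g),
\]
and the same holds for each term of the derived and lower central series of $K(H_g)$ and of $\Tw(H_g)$. For $g\geq 22$ it also holds for $I(H_g)$ and for the intersection of $\Mod(H_g)$ with each term of the Johnson filtration, and all these groups are co-Hopfian.
\end{corollary}

The bound in Theorem \ref{half} is optimal up to its additive constant. For $g=2k-1$, take $f\in K(H_g)$ supported in $X$ and pseudo-Anosov there (see Lemma \ref{active}). No two translates of $X$ are disjoint or nested, so by \cite[Theorem 1.1]{CMM} some power of $f$ has free normal closure in $\Mod(S)$. Its normal closure in $\Mod(H_g)$ is then a non-abelian free group of genus at most $k$. The commensurator of such a group has arbitrarily large finite subgroups, and $\Mod^\pm(S)$ does not. We do not know whether the quadratic bound in Theorem \ref{main} can be made linear, and we do not treat $K(H_g)$ for $g\leq 7$.

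The proofs rest on one property. To a subsurface $C$ we associate the support $C\sh$ of the image under $\phi$ of the elements supported in $C$. If $\chi(C\sh)-\chi(C)$ is constant for $C$ between two subsurfaces $A\subset B$, then each non-separating curve $c$ in $B\setminus A$ determines a curve $c^*$, and $c\mapsto c^*$ is geometric (Proposition \ref{local}). The twist about $c$ need not lie in $N$, or even in $\Mod(H_g)$. It still permutes the subsurfaces $C$, and $c^*$ is found as the curve around which the corresponding $C\sh$ spiral.

Section \ref{supports} sets up the map $C\mapsto C\sh$. It also states a version of Theorem \ref{main} for a class of groups which includes $\Mod(S)$. Section \ref{curvemap} proves the property above, and Section \ref{gluing} assembles the resulting local maps into a homeomorphism of $S$. In Section \ref{tightness} we verify the condition on Euler characteristics; the quadratic bound is used only there. Section \ref{handlebody} shows that the homeomorphism extends over $H_g$.

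The problem comes from Charitos, Papadoperakis and Tsapogas \cite{CPT}. They proved for $g\geq 6$ that automorphisms of the complex of separating meridians are geometric, and suggested this as a step towards $\Aut(K(H_g))$. Their model was the computation of the commensurator of the Johnson kernel by Brendle and Margalit \cite{BM1}, which follows the method of Ivanov \cite{Iv2}. Brendle and Margalit \cite{BM2} later computed the commensurator of each normal subgroup of $\Mod^\pm(S)$ with an element supported in less than a third of the genus, confirming Ivanov's metaconjecture \cite{Iv3} for these groups; see McLeay \cite{Mc} for punctured surfaces. Corollary \ref{comm} is the counterpart for handlebodies. From \cite{BM2} we take the idea of working with supports of non-abelian subgroups and with multicurves which divide $S$ in two. That paper concerns isomorphisms. Injections were classified for particular groups, such as the Johnson kernel mapping to the Torelli group \cite{BM1,Ki} and groups containing a power of each Dehn twist \cite{AS}; see also \cite[Question 7.3]{Ma}.

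For handlebodies, Korkmaz and Schleimer \cite{KS} found the automorphisms of the disk complex and of $\Mod^\pm(H_g)$. The closest earlier result is due to Hensel \cite{He}, who classified the injections of finite index subgroups of $\Mod(H_g)$ and of $\Tw(H_g)$ into the mapping class group of $S$, and computed their commensurators. His proof uses the presence of a power of every meridian twist in the group, which already fails for $K(H_g)$ and $I(H_g)$.

\section{Properties of Supports}\label{supports}

Fix a hyperbolic metric on $S$. Curves are simple closed geodesics, and two curves \emph{cross} if they meet transversely. The Dehn twist about $c$ is $t_c$. A \emph{domain} is a compact subsurface $F$ with geodesic boundary, not necessarily connected. We write $F^c$ for the closure of its complement and $|F|=-\chi(F)$. This number is proportional to area, so $F\subsetneq F'$ implies $|F|<|F'|$. Two domains \emph{overlap} if their interiors meet, and are called \emph{disjoint} otherwise. Mapping classes act on curves and domains by straightening.

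A \emph{region} is a domain $C$ such that $C$ and $C^c$ are non-empty and connected. A region $D$ \emph{covers} a region $C$ if $C\subset D$ and $|D|=|C|+1$. If $\alpha,\beta,\ldots$ are arcs, curves or subsurfaces, $C+\alpha+\beta+\cdots$ is the domain obtained by straightening a regular neighborhood of the union.

\begin{lemma}\label{graded}
Any two regions $C\subsetneq D$ are joined by a sequence of regions, each covering the preceding one.
\end{lemma}

\begin{proof}
A component $E$ of $\overline{D\setminus C}$ has boundary curves on both $C$ and $D^c$. If two of them lie on $C$, let $\alpha\subset E$ be an arc joining them. Otherwise let $\alpha$ have both ends on the unique one which lies on $C$. Take it non-separating in $E$ if $E$ has positive genus, and let it cut off an annulus around one other boundary curve if $E$ is planar. In each case $C+\alpha$ is a region which covers $C$ and lies in $D$. Now repeat.
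\end{proof}

Let $\Mod(S)[3]$ be the kernel of the action of $\Mod(S)$ on $H_1(S;\mathbb Z/3)$. We use the following results of Ivanov \cite[Chapters 1, 5 and 7]{Iv1}.

\begin{theorema}
If a subgroup $\Lambda\leq\Mod(S)[3]$ preserves a multicurve, it preserves each of its curves with their sides, and its restriction to each complementary component is torsion free. There is a canonical invariant multicurve, possibly empty, such that the restriction of $\Lambda$ to each complementary component $Q$ is cyclic or contains two independent pseudo-Anosov classes. In the second case the restriction has finite centralizer, and its finite index subgroups and its non-trivial normal subgroups also contain two independent pseudo-Anosov classes.
\end{theorema}

The components of the second kind are the \emph{active components} of $\Lambda$. The closure of their union is a domain, denoted by $\supp\Lambda$.

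\begin{lemma}\label{supp}
Let $\Lambda,\Lambda'\leq\Mod(S)[3]$.\newline
\textbf{(a)} If $\Lambda\leq\Lambda'$, each active component of $\Lambda$ lies in one of $\Lambda'$.\newline
\textbf{(b)} The elements of $[\Lambda,\Lambda]$ are supported in $\supp\Lambda$, and $\supp[\Lambda,\Lambda]=\supp\Lambda$.\newline
\textbf{(c)} $\supp\Lambda$ and $\supp\Lambda'$ are disjoint if and only if $[\Lambda,\Lambda]$ commutes with $[\Lambda',\Lambda']$.
\end{lemma}

\begin{proof}
\textbf{(a)} A curve fixed by $\Lambda$ does not meet an active component of $\Lambda$. Apply this to the canonical multicurve of $\Lambda'$.

\textbf{(b)} Write each element of $\Lambda$ as a product of classes supported in the complementary components. Factors on different components commute. So do factors on a component which is not active, because a central extension of a cyclic group is abelian. The second statement follows from Theorem A.

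\textbf{(c)} One direction follows from (b). If the commutator subgroups commute, the second one preserves each active component $Q$ of the first. Its restriction to $Q$ is finite and hence trivial. So its own active components miss $Q$, and (b) applies.
\end{proof}

Let $s$ be a boundary circle of a compact connected surface $Q$. A \emph{push} of $s$ in $Q$ is a mapping class of $Q$, relative to the boundary, which becomes trivial when a disk is glued to $s$. If $Q\subset\partial H_g$ and $s$ is a meridian, then pushes of $s$ extend over $H_g$: one cuts along the disk, slides the copy of it adjacent to $Q$, and glues back. Kra \cite{Kr} proved

\begin{theoremb}
If $\chi(Q)\leq -2$, the pushes of $s$ in $Q$ include two independent pseudo-Anosov classes.
\end{theoremb}

Think of $S$ as a sphere with $g$ holes along the equator and a one-holed torus, called a \emph{handle}, glued to each hole. The handles are numbered cyclically, modulo $g$. Let $S[i,j]$ be the region which is bounded by a round circle and contains the handles $i,i+1,\ldots,j$. We take $H_g$ to be the ball with a solid torus attached for each handle, so each $\partial S[i,j]$ is a meridian. Put $X=S[1,k]$, where $k\geq 2$. The subsurfaces in Definition \ref{genus} are the $\Mod(H_g)$-translates of $X$.

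\begin{definition}\label{sliding}
A subgroup $G\leq\Mod(S)$ is a \emph{sliding group} if
\begin{itemize}
\item[(1)] $G$ is generated by elements each supported in some $S[i,i+1]$, $1\leq i<g$;
\item[(2)] for each $i$ modulo $g$, it contains an element supported in $S[i,i+1]$ which exchanges the two handles by a half twist of the holed sphere;
\item[(3)] it contains all pushes of $\partial T$ in $T^c$, for each handle $T$.
\end{itemize}
A normal subgroup of $G$ has genus at most $k$ if it satisfies the condition of Definition \ref{genus} for $X=S[1,k]$.
\end{definition}

The group $\Mod(H_g)$ is a sliding group. Conditions (2) and (3) are clear. By Suzuki \cite{Su} it is generated by elements supported in $S[1,2]$ and by the rotation of the handles. The rotation is a product of half twists and of elements supported in single handles, so (1) holds. The group $\Mod(S)$ is a sliding group by Lickorish's theorem. The first part of Theorem \ref{main} is thus a case of

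\begin{theorem}\label{general}
Let $N$ be a normal subgroup of genus at most $k$ of a sliding group $G$, where $g\geq 4k^2+6$, and let $\Delta\leq\Mod^\pm(S)$ be commensurable with $N$. Every injective homomorphism $\Delta\to\Mod^\pm(S)$ is conjugation by a unique element of $\Mod^\pm(S)$.
\end{theorem}

From now on $G$ is a sliding group, $N$ is normal in $G$ of genus at most $k$, and $g\geq 2k+4$. We are given $\Delta$ commensurable with $N$ and an injection $\phi:\Delta\to\Mod^\pm(S)$. Fix a finite index subgroup $\Gamma$ of $N\cap\Delta$ such that $\Gamma$ and $\phi(\Gamma)$ lie in $\Mod(S)[3]$. For a group $\Lambda$ of mapping classes and a domain $F$, let $\Lambda_F$ consist of the elements of $\Lambda\cap\Mod(S)[3]$ supported in $F$. A \emph{translate} of $X$ always means a $G$-translate.

\begin{lemma}\label{active}
If a region $C$ contains a translate of $X$, then the interior of $C$ is an active component of $\Gamma_C$. In particular, $\supp\Gamma_C=C$.
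\end{lemma}

\begin{proof}
We may assume $X\subset C$. Let $T_1,T_2$ be the first two handles. By Theorem B and Lemma \ref{supp}(a), the interiors of $C\setminus T_1$ and $C\setminus T_2$ lie in active components of $G_C$. They overlap and cover the interior of $C$, which is therefore active for $G_C$. The normal subgroup $N_C$ of $G_C$ has non-trivial restriction to it, and $\Gamma_C$ has finite index in $N_C$. Now use Theorem A.
\end{proof}

Let $\RR$ be the set of regions $C$ such that each of $C$ and $C^c$ contains a translate of $X$. By Definition \ref{sliding}(2), it includes all $S[i,j]$ of genus between $k$ and $g-k$. For $C\in\RR$ define
\[
C\sh=\supp\phi(\Gamma_C),\qquad \delta(C)=|C\sh|-|C|.
\]

\begin{lemma}\label{sharp}
Let $C,D\in\RR$.\newline
\textbf{(a)} $C\sh\neq\emptyset$, and $(fC)\sh=\phi(f)C\sh$ for $f\in\Gamma$.\newline
\textbf{(b)} $C\sh$ and $D\sh$ are disjoint if and only if $C$ and $D$ are. Hence $\delta(C)+\delta(C^c)\leq 0$.\newline
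\textbf{(c)} $C\sh\subset D\sh$ if and only if $C\subset D$, and in that case $\delta(C)\leq\delta(D)$.
\end{lemma}

\begin{proof}
Part (a) holds because $\phi(\Gamma_C)$ is not abelian and $\Gamma_{fC}=f\Gamma_Cf^{-1}$. Part (b) follows from Lemmas \ref{supp}(c) and \ref{active}, as $\phi$ is injective. If $C\subset D$, then $C\sh\subset D\sh$ by Lemma \ref{supp}(a). If $C\sh\subset D\sh$, then $C\sh$ is disjoint from $(D^c)\sh$, so $C\subset D$ by (b). It follows that $|C\sh|$ grows by at least $1$ when $C$ is replaced by a cover, and Lemma \ref{graded} gives the last inequality.
\end{proof}

\begin{definition}
For $A\subset B$ in $\RR$, the \emph{interval} $[A,B]$ is the set of regions $C$ with $A\subset C\subset B$. It is \emph{tight} if $\delta(A)=\delta(B)$, that is, if $\delta$ is constant on it. We say that $C\in\RR$ \emph{detects} a curve $z$ if $\partial C\sh$ crosses $z$.
\end{definition}

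\begin{lemma}\label{covers}
Let $z$ be a curve and let all regions below belong to one tight interval.\newline
\textbf{(a)} Suppose that $D$ covers $C$, and that $C'\subset D$ is not contained in $C$. If $D$ detects $z$, then $C$ or $C'$ detects $z$.\newline
\textbf{(b)} Suppose that $C$ detects $z$. For each cover $D$ of $C$, either $D$ detects $z$ or $z\subset D\sh$. The second alternative holds for at most one $D$.
\end{lemma}

\begin{proof}
Let $F$ be a domain whose boundary crosses $z$. Cutting $F$ along an arc of $z\cap F$ and straightening gives a domain $F_z\subset F$ with $|F_z|=|F|-1$. It contains every domain in $F$ whose interior misses $z$.

\textbf{(a)} Take $F=D\sh$. If neither $C$ nor $C'$ detects $z$, both $C\sh$ and $(C')\sh$ lie in $F_z$. Tightness gives $C\sh=F_z$, so $C'\subset C$ by Lemma \ref{sharp}(c), a contradiction.

\textbf{(b)} The alternative holds because $z$ meets the interior of $C\sh\subset D\sh$. Take $F=(C\sh)^c$. If $z\subset D\sh$, then $(D\sh)^c\subset F_z$, with equality by tightness. This determines $D\sh$, and hence $D$.
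\end{proof}

\section{The Curve Map of a Tight Interval}\label{curvemap}

\begin{definition}
A \emph{frame} for a non-separating curve $c$ is a tight interval $[C,H]$ such that $\partial C$ and $\partial H$ are connected and $\overline{H\setminus C}$ is a two-holed torus containing $c$. A \emph{trace} of $c$ in this frame is a curve in the interior of $\overline{H\sh\setminus C\sh}$ which is not detected by any $D\in[C,H]$ with $c\subset\partial D$.
\end{definition}

In this section $[A,B]$ is a tight interval such that $\partial A$ and $\partial B$ are connected and $M=\overline{B\setminus A}$ has genus at least $3$. We will prove

\begin{proposition}\label{local}
There is a map $c\mapsto c^*$ from the non-separating curves of $M$ to curves of $S$ with the following properties.\newline
\textbf{(a)} $c^*$ is the unique trace of $c$ in every frame for $c$ contained in $[A,B]$.\newline
\textbf{(b)} If $R\subset M$ has genus at least $2$ and connected boundary, there is an embedding $j:R\to S$ with $j(c)=c^*$ for all non-separating $c\subset R$.
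\end{proposition}

We first deal with uniqueness.

\begin{lemma}\label{trace}
If $c$ has a trace $z$ in a frame $[C,H]$, then $E=\overline{H\sh\setminus C\sh}$ is a two-holed torus, $z$ is non-separating in $E$, and $z$ is the only trace.
\end{lemma}

\begin{proof}
We have $|E|=2$. There are infinitely many $D\in[C,H]$ with $c\subset\partial D$, and they give distinct domains $F_D=\overline{D\sh\setminus C\sh}\subset E$ with $|F_D|=1$. So $E$ is connected, and the multicurves $\partial F_D$ contain infinitely many interior curves of $E$, none crossing $z$. This is impossible in a four-holed sphere. Hence $E$ is a two-holed torus.

If $z$ were separating, the other interior curves not crossing it would be non-separating curves in the one-holed torus bounded by $z$. But a non-separating curve of $E$ in $\partial F_D$ is accompanied by a second one, and a one-holed torus does not contain two disjoint interior curves. So $E\setminus z$ is a four-holed sphere. It is filled by the curves in the $\partial F_D$, and therefore $z$ is unique.
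\end{proof}

We also need subsurface projections. Let $Z$ be an essential connected subsurface of $S$ other than a pair of pants. The \emph{curves of $Z$} are its non-peripheral curves or, if $Z$ is an annulus, its core. A multicurve \emph{cuts} $Z$ if it crosses a curve of $Z$. Two multicurves which cut $Z$ have a projection distance $d_Z$, which satisfies the triangle inequality and is bounded by a universal constant if they do not cross (see \cite[Section 2]{MM}). A sequence $x_n$ \emph{diverges in $Z$} if $x_n$ cuts $Z$ for large $n$ and $d_Z(x_n,y)\to\infty$ for some, hence every, $y$ cutting $Z$. Thus
\begin{equation}\label{follow}
\parbox{0.85\textwidth}{if $x_n$ diverges in $Z$, and for large $n$ the multicurve $y_n$ cuts $Z$ and does not cross $x_n$, then $y_n$ diverges in $Z$. In particular, a fixed multicurve which crosses no $x_n$ does not cut $Z$.}
\end{equation}

\begin{theoremc}
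Every sequence of distinct multicurves has a subsequence which diverges in some subsurface $Z$.
\end{theoremc}

This is well known. A Hausdorff limit of the sequence has a leaf which is not closed, and this leaf accumulates on a minimal sublamination. If the latter is a curve, the leaf spirals onto it and $Z$ is the annulus around it. Otherwise $Z$ is the subsurface which it fills (see \cite{Kl}).

\begin{proof}[Proof of Proposition \ref{local}]
Unless stated otherwise, arcs lie in $M$ and have both ends on $\partial A$. Fix a non-separating curve $c\subset M$. An arc is \emph{dual} to $c$ if it meets $c$ once. It is \emph{free} from $c$ if it misses $c$ and does not separate $M\setminus c$. If $\alpha$ is dual to $c$, put $H(\alpha)=A+\alpha+c$; then $[A,H(\alpha)]$ is a frame for $c$. No free arc lies in $H(\alpha)$, since $H(\alpha)\setminus(A\cup c)$ is planar and $\partial H(\alpha)$ is connected. We say that $C$ detects $Z$ if $\partial C\sh$ cuts $Z$.

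\claim{1}{There are a subsurface $Z$ and a sequence of integers $n$ along which $\partial(A+t_c^n\alpha)\sh$ diverges in $Z$ for every dual arc $\alpha$. For every dual $\alpha$, the curves of $Z$ lie in the interior of $\overline{H(\alpha)\sh\setminus A\sh}$. If $\gamma$ is free, $A+\gamma$ does not detect $Z$.}
Pick one dual arc $\alpha_0$. The regions $A+t_c^n\alpha_0$ are distinct, and so are their images under $\sharp$. Theorem C gives $Z$ and a sequence of integers $n$. Call a dual arc $\alpha$ \emph{good} if $\partial(A+t_c^n\alpha)\sh$ diverges in $Z$ along this sequence.

Let $\alpha$ be good. As $A\subset A+t_c^n\alpha\subset H(\alpha)$, neither $A$ nor $H(\alpha)$ detects $Z$, by (\ref{follow}). So the curves of $Z$ lie in the interior of $\overline{H(\alpha)\sh\setminus A\sh}$. Let $\gamma$ be a free arc disjoint from $\alpha$, and put
\[
D_n=A+t_c^n\alpha+\gamma.
\]
Then $D_n$ and $H(\alpha)$ are distinct covers of $A+t_c^n\alpha$. By Lemma \ref{covers}(b), $D_n$ detects $Z$ for large $n$. By (\ref{follow}), $\partial D_n\sh$ diverges in $Z$ and $A+\gamma$ does not detect $Z$. If $\alpha'$ is any dual arc in $A+\alpha+\gamma$, then $A+t_c^n\alpha'\subset D_n$ detects $Z$ for large $n$ by Lemma \ref{covers}(a). So $\alpha'$ is good, again by (\ref{follow}).

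Now let $e$ be a non-separating curve of $M\setminus c$ which meets $\alpha$ once. Follow one side of $\alpha$ from $\partial A$ to $e$ without meeting $c$, go around $e$, and return along the other side. This gives a free arc $\gamma$ disjoint from $\alpha$ such that $t_e^{\pm1}\alpha\subset A+\alpha+\gamma$. Hence $t_e^{\pm1}\alpha$ is good whenever $\alpha$ is.

The moves $\alpha\mapsto t_e^{\pm1}\alpha$ connect all dual arcs, by the argument of \cite{Pu}. Indeed, $M$ cut along $c$ has genus at least $2$ and four boundary circles, and its mapping class group is transitive on dual arcs. This group is generated by the twists about a standard system of non-separating curves \cite[Corollary 4.16]{FM}, in which the boundary circles lie in a row between parallel curves of the system. Place $\partial A$ between the two copies of $c$ in the row. The system can then be chosen so that each of its curves $e$ meets $\alpha_0$ at most once. As $ft_e^{\pm1}\alpha_0=t_{fe}^{\pm1}f\alpha_0$, connectivity follows by induction on the word length of $f$.

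So all dual arcs are good. Every free arc is disjoint from some dual arc, and the claim is proved.

\claim{2}{$Z$ is an annulus. Its core $c^*$ satisfies (a), and $A+\alpha$ detects $c^*$ for every dual arc $\alpha$.}
Let $P$ be a cover of $A$ in $[A,B]$ with $c\subset\partial P$. We show that $P$ does not detect $Z$. Attach to the other boundary curve of $P$ an arc which does not separate $\overline{B\setminus P}$. We obtain a cover $D$ of $P$, and there are infinitely many such $D$. The surface $\overline{D\setminus A}$ is a four-holed sphere bounded by $\partial A$, $c$ and two curves which do not separate $M\setminus c$. The arcs in it which surround one of these two curves are free, and there are infinitely many of them. By Claim 1 and Lemma \ref{covers}(a), $D$ does not detect $Z$. Since this holds for more than one $D$, Lemma \ref{covers}(b) shows that $P$ does not detect $Z$.

Thus each curve of $Z$ is a trace of $c$ in each frame $[A,H(\alpha)]$. By Lemma \ref{trace}, $Z$ has only one curve $c^*$, and so is an annulus.

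Suppose $A+\alpha$ detects $c^*$ and $\gamma$ is a free arc disjoint from $\alpha$. As in Claim 1, $A+\alpha+\gamma$ detects $c^*$ by Lemma \ref{covers}(b), and then $A+\alpha'$ does for each dual arc $\alpha'\subset A+\alpha+\gamma$ by Lemma \ref{covers}(a). So the property of detecting $c^*$ is preserved by the moves. It holds for some $t_c^n\alpha_0$, hence for all dual arcs.

It remains to consider a frame $[C,H]\subset[A,B]$ for $c$ with $C\neq A$. Choose disjoint free arcs $\gamma_1,\ldots,\gamma_l$ which cut $\overline{C\setminus A}$ into an annulus, and put $C_i=A+\gamma_1+\cdots+\gamma_i$, so that $C_l=C$. By Lemma \ref{covers}(a) and induction, no $C_i$ detects $c^*$. Each $D\in[C,H]$ with $c\subset\partial D$ covers $C$ and contains a region $P\not\subset C$ as above. So $D$ does not detect $c^*$ either.

Choose a dual arc $\alpha\subset H$ disjoint from the $\gamma_i$. The regions $C_{i+1}+\alpha$ and $C_i+\alpha+c$ are distinct covers of $C_i+\alpha$, and $c^*\subset H(\alpha)\sh\subset(C_i+\alpha+c)\sh$. By Lemma \ref{covers}(b) and induction, $C+\alpha$ detects $c^*$. Since $c^*\subset H\sh$ and $C$ does not detect $c^*$, this places $c^*$ in the interior of $\overline{H\sh\setminus C\sh}$. So $c^*$ is a trace in $[C,H]$, and (a) follows from Lemma \ref{trace}.

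\medskip
Call two disjoint curves of $M$ a \emph{non-separating pair} if their union does not separate $M$.

\claim{3}{If $x,y$ is a non-separating pair, then $x^*$ and $y^*$ are distinct and disjoint. If $x\neq y$ lie in a one-holed torus $T\subset M$ and each meets a curve $w\subset T$ once, then $x^*\neq y^*$.}
In the first case choose an arc $\alpha$ dual to $y$ and disjoint from $x$. All $t_y^n\alpha$ are free from $x$, so no $\partial(A+t_y^n\alpha)\sh$ crosses $x^*$. A subsequence of these multicurves diverges in the annulus around $y^*$. Hence $x^*\neq y^*$, and $x^*$ does not cross $y^*$ by (\ref{follow}).

In the second case choose an arc $\alpha$ which meets $T$ in a single essential arc disjoint from $w$, and whose class in $H_1(M,\partial M)$ does not come from $H_1(T)$. It is dual to $x$ and $y$. The covers $A+\alpha+x$ and $A+\alpha+y$ of $A+\alpha$ are distinct: otherwise this region would contain $T$, and $\alpha$ would be homologous into $T$. Their images under $\sharp$ contain $x^*$ and $y^*$ respectively, and $A+\alpha$ detects both curves. Lemma \ref{covers}(b) gives $x^*\neq y^*$.

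\claim{4}{If $x$ and $y$ meet once, so do $x^*$ and $y^*$. Moreover, there is a sign $\varepsilon=\varepsilon(x,y)$ such that $(t_x^{\pm1}y)^*=t_{x^*}^{\pm\varepsilon}y^*$.}
Let $T$ be the one-holed torus filled by $x$ and $y$, and let $w$ be one of $t_x^{\pm1}y$. By Claim 3 the curves $x^*,y^*,w^*$ are distinct. Joining $T$ to $A$ by an arc gives a frame $[A,H]$ for all three of $x,y,w$. By Lemma \ref{trace}, their images are non-separating curves in the two-holed torus $E=\overline{H\sh\setminus A\sh}$. Two of them must cross. Another joining arc gives a different $H$, hence a different $E$. So the connected subsurface filled by the crossing curves cannot have Euler characteristic $-2$, and it is a one-holed torus. No non-separating curve of $E$ misses this torus. Therefore $x^*$ and $y^*$ fill a one-holed torus $F_{xy}$ which contains $w^*$.

Choose $x'$ meeting $y$ once such that $x,x'$ is a non-separating pair. Let $n=i(x^*,y^*)$ and $n'=i((x')^*,y^*)$; both are positive. The curve $(x')^*$ is distinct and disjoint from $x^*$, so it meets $F_{xy}$ in $q\geq1$ arcs which miss $x^*$. Each of them crosses $y^*$ exactly $n$ times, so $n'=qn$. By symmetry $n'$ divides $n$, and thus $q=1$. It follows that $x^*,y^*,(x')^*$ fill a two-holed torus $\Sigma$, which contains $F_{xy}$ and $F_{x'y}$.

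Join the two holes of $\Sigma$ by an arc $\tau$ missing $F_{xy}$ and by an arc $\tau'$ missing $F_{x'y}$. After the holes are filled, $\tau\cup\tau'$ becomes a loop in a torus. It misses $y^*$, so it is homologous to a multiple of $y^*$, and its algebraic intersection with $x^*$ is a multiple of $n$. On the other hand, $\tau$ misses $x^*$, $\tau'$ misses $(x')^*$, and $x^*\cup(x')^*$ separates the holes. So this algebraic intersection is $\pm1$, and $n=1$.

The curves $(t_xy)^*$ and $(t_x^{-1}y)^*$ lie in $F_{xy}$, meet each of $x^*,y^*$ once, and are distinct by Claim 3. The only such curves are $t_{x^*}^{\pm1}y^*$. This proves the claim.

\medskip
The signs satisfy
\begin{equation}\label{signs}
\varepsilon(x,y)=\varepsilon(y,x)=\varepsilon(x,t_x^{\pm1}y)=\varepsilon(x,y'),
\end{equation}
where $y'$ is any curve meeting $x$ once such that $y,y'$ is a non-separating pair. The first equality comes from $t_xy=t_y^{-1}x$, and the second from $t_x^{\mp1}t_x^{\pm1}y=y$. For the last one, $(t_xy)^*$ and $(t_xy')^*$ are disjoint by Claim 3, while their algebraic intersection is $\pm(\varepsilon(x,y)-\varepsilon(x,y'))$.

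We now prove (b). A \emph{chain} is a sequence of curves in which consecutive ones meet once and all others are disjoint. Let $R$ be a neighborhood of a chain $c_1,\ldots,c_{2r}$, and let $c_0$ be a boundary curve of a neighborhood of $c_1\cup c_2\cup c_3$. The twists about the curves of $\mathcal C=\{c_0,\ldots,c_{2r}\}$ are the Humphries generators of $\Mod(R)$ (see \cite[Section 4.4]{FM}). By (\ref{signs}), $\varepsilon$ has one value $\varepsilon_0$ on all crossing pairs in $\mathcal C$. By Claims 3 and 4, $c_1^*,\ldots,c_{2r}^*$ is a chain. So there is an embedding $j:R\to S$ with $j(c_i)=c_i^*$ for $i\geq1$. After composing with a reflection of the chain, we may assume that $j$ preserves orientation exactly when $\varepsilon_0=1$.

Let $R_2$ be a neighborhood of $c_1\cup\cdots\cup c_4$. As $M$ has genus at least $3$, joining $R_2$ to $A$ by an arc gives at least two different regions $D$. For each of them, $c_0^*,\ldots,c_4^*$ lie in the domain $E_D=\overline{D\sh\setminus A\sh}$ by (a), and $|E_D|=4$. If $c_0^*$ crossed $\partial j(R_2)$, these five curves would fill a subsurface of Euler characteristic at most $-4$, and all $E_D$ would coincide. So $c_0^*\subset j(R_2)$. It misses $c_1^*,c_2^*,c_3^*$ and crosses $c_4^*$, so it is one of the two boundary curves of a neighborhood of $c_1^*\cup c_2^*\cup c_3^*$. After composing $j$ with the hyperelliptic involution of the chain if necessary, $j(c_0)=c_0^*$.

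Suppose that for some $f\in\Mod(R)$ we have $j(x)=x^*$ on $f\mathcal C$ and $\varepsilon=\varepsilon_0$ on its crossing pairs. For $x,y\in f\mathcal C$ we get
\[
j(t_x^{\pm1}y)=t_{x^*}^{\pm\varepsilon_0}y^*=(t_x^{\pm1}y)^*.
\]
Together with (\ref{signs}), this gives the same two statements for $t_x^{\pm1}f\mathcal C$. By induction they hold for all $f$. Every non-separating curve of $R$ belongs to some $f\mathcal C$, so (b) follows.
\end{proof}

\section{Extension to the Whole Surface}\label{gluing}

\begin{proposition}\label{global}
If every interval in $\RR$ is tight, then $\phi$ is conjugation by a unique element of $\Mod^\pm(S)$.
\end{proposition}

We use the following consequence of the Alexander method (see \cite[Section 2.3]{FM}). Let $F$ be a neighborhood of a chain of even length at least $4$, or let $F=S$ and the chain have length $2g$. The extended mapping classes of the interior of $F$ which fix each curve of the chain form a group of order four, generated by the hyperelliptic involution and a reflection. We call them the \emph{symmetries} of the chain. They restrict bijectively to the symmetries of any initial subchain of even length. Only the identity fixes all non-separating curves in a neighborhood of the first four curves.

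Choose the Lickorish curves: $a_i,b_i$ lie in the $i$-th handle and $e_i\subset S[i,i+1]$, and for $1\leq i\leq j\leq g$ the sequence
\[
a_i,\,b_i,\,e_i,\,b_{i+1},\,e_{i+1},\ldots,\,e_{j-1},\,b_j
\]
is a chain filling $S[i,j]$. By the previous paragraph,
\begin{equation}\label{alex}
\parbox{0.85\textwidth}{an element of $\Mod^\pm(S)$ which fixes all non-separating curves of all $S[i,i+1]$, $1\leq i<g$, is trivial.}
\end{equation}

\begin{lemma}\label{central}
Finite index subgroups of $\Gamma$ have trivial centralizer in $\Mod^\pm(S)$.
\end{lemma}

\begin{proof}
By Lemma \ref{active}, applied to the given subgroup, an element of the centralizer fixes each $C\in\RR$. A non-separating curve $c\subset S[i,i+1]$ is the only common boundary curve of two suitable covers of $S[i-k,i-1]$ in $\RR$. So $c$ is fixed, and (\ref{alex}) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
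For $\mu\in G$ and $i$ modulo $g$, consider
\[
\II_i(\mu)=\big[\,\mu S[i-k,i-1],\ \mu S[i-k,i+2]\,\big].
\]
Proposition \ref{local} applies to this interval. It gives a curve map, which depends only on the interval, and an embedding $j_{\mu,i}$ of $\mu S[i,i+2]$ which induces this map. We call the regions $\mu S[i,i+1]$ the \emph{pairs} of $\mu$. All curves considered below are non-separating.

\claim{1}{The embeddings $j_{\mu,i}$ and $j_{\mu,i+1}$ agree on the curves of $\mu S[i+1,i+2]$.}
We suppress $\mu$. Proposition \ref{local} also applies to
\[
\mathcal J=\big[\,S[i-k+1,i],\ S[i-k,i+2]\,\big].
\]
A curve $c\subset S[i+1,i+2]$ has a frame starting at $S[i-k,i]$ which lies in both $\II_i$ and $\mathcal J$. It also has a frame starting at $S[i-k+1,i]$ which lies in both $\mathcal J$ and $\II_{i+1}$. The claim follows from Proposition \ref{local}(a).

\medskip
So a curve $c$ in a pair of $\mu$ has a well defined image $c^\mu$, given by either of the two embeddings defined on that pair.

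\claim{2}{If $c$ and $c'$ lie in disjoint pairs of $\mu$, then $c^\mu$ and $(c')^\mu$ are disjoint.}
Let $Y=\mu S[a,b]$ have genus between $k+2$ and $g-k$, and let $c\subset\mu S[i,i+1]\subset Y$. We first show that $c^\mu$ lies in the interior of $Y\sh$. If $i+1=b$, then $c$ has a frame $[C,H]\subset\II_i(\mu)$ with $H\subset Y$, and we are done. Otherwise, Definition \ref{sliding}(2) gives a product $u\in G$ of two half twists, supported in $S[i,i+2]$, with $uS[i+1,i+2]=S[i,i+1]$. Then $\II_i(\mu u)=\II_i(\mu)$, so $c^{\mu u}=c^\mu$. Also $Y=\mu uS[a,b]$, and the pair containing $c$ has moved one step towards $b$. We conclude by induction.

Two disjoint pairs leave $g-4\geq 2k$ handles in two gaps, and one gap has at least $k$ handles. Extending the first pair into this gap gives a region $Y$ of genus $k+2$ such that $Y^c$ contains the second pair. As $Y^c$ has genus at least $k+2$, the curves $c^\mu$ and $(c')^\mu$ lie in the interiors of the disjoint domains $Y\sh$ and $(Y^c)\sh$.

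\claim{3}{There is $h_\mu\in\Mod^\pm(S)$ which agrees with $j_{\mu,i}$ for $1\leq i\leq g-2$.}
We suppress $\mu$ in the names of curves and regions. Any two pairs are disjoint or lie in a common $S[i,i+2]$. By Claims 1 and 2, the images of $a_1,b_1,e_1,\ldots,b_g$ form a chain. Choose $h_\mu$ taking the first chain to the second. After composing with a symmetry, it agrees with $j_{\mu,1}$ on $S[1,3]$. Suppose it agrees with $j_{\mu,i-1}$. Then it agrees with $j_{\mu,i}$ on all curves of $S[i,i+1]$, and on $e_{i+1}$ and $b_{i+2}$. So on $S[i,i+2]$ the two maps differ by a symmetry of the filling chain, and this symmetry is trivial.

\claim{4}{$h_\mu$ does not depend on $\mu$.}
By Definition \ref{sliding}(1), it suffices to compare $h_\mu$ and $h_{\mu u}$ for $u\in G$ supported in $S[l,l+1]$, $1\leq l<g$. By (\ref{alex}), it suffices to compare them on the curves of $\mu S[p,p+1]$ for $1\leq p<g$. Observe that $\II_i(\mu u)=\II_i(\mu)$ unless $l+1$ is congruent to $i-k$, $i$ or $i+3$ modulo $g$. As $k\geq2$ and $g-k-3\geq2$, this exception never occurs for two consecutive values of $i$.

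\smallskip\noindent
Case I: $p\neq l\pm1$. Then $\mu S[p,p+1]$ is also a pair of $\mu u$. At least one of $\II_{p-1},\II_p$ is the same for $\mu$ and $\mu u$. So $c^{\mu u}=c^\mu$ for the curves of this pair.

\smallskip\noindent
Case II: $p=l\pm1$. Put $i=\min(p,l)$, so that $1\leq i\leq g-2$. Then $S[i,i+2]$ contains $S[p,p+1]$ and the support of $u$, and $\II_i(\mu u)=\II_i(\mu)$. By Claim 3, $h_{\mu u}$ and $h_\mu$ agree on all curves of $\mu S[i,i+2]$.

\medskip
Write $h=h_\mu$. By Lemma \ref{sharp}(a) and the uniqueness of traces, $(fc)^{f\mu}=\phi(f)c^\mu$ for $f\in\Gamma$. Taking $\mu=1$, we get $hf(c)=\phi(f)h(c)$ for the curves of all $S[i,i+1]$. By (\ref{alex}), $\phi(f)=hfh^{-1}$.

Finally, let $u\in\Delta$. Then $u^{-1}h^{-1}\phi(u)h$ commutes with the finite index subgroup $\Gamma\cap u^{-1}\Gamma u$ of $\Gamma$. Lemma \ref{central} shows that $\phi(u)=huh^{-1}$, and also that $h$ is unique.
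\end{proof}

\section{Tightness of Intervals}\label{tightness}

For an arbitrary injection we find a few tight intervals by counting. Proposition \ref{local} then forces all the others to be tight.

\begin{proof}[Proof of Theorem \ref{general}]
We begin with the following.

\claim{1}{Let $[A,B]$ be a tight interval as in Section \ref{curvemap}. If $\overline{B\setminus A}$ contains a translate $X_1$ of $X$, then $\delta(X_1)\geq0$.}
Let $j:X_1\to S$ be the embedding given by Proposition \ref{local}(b). Each $f\in\Gamma_{X_1}$ preserves $[A,B]$. By Lemma \ref{sharp}(a) and the uniqueness of traces, $j(fc)=\phi(f)j(c)$ for all non-separating $c\subset X_1$. So $\phi(\Gamma_{X_1})$ preserves $j(X_1)$, and $j$ conjugates the restriction of $\Gamma_{X_1}$ to $X_1$ into the restriction of $\phi(\Gamma_{X_1})$ to $j(X_1)$. By Lemma \ref{active} the latter contains independent pseudo-Anosov classes. Hence $j(X_1)\subset X_1\sh$, which proves the claim.

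\medskip
We have $|X|=2k-1$, and $|C\sh|\geq1$ for all $C$. So $\delta\geq 2-2k$ on the translates of $X$. By Lemma \ref{sharp}(b,c),
\[
2-2k\leq\delta(C)\leq 2k-2\qquad\text{for all }C\in\RR.
\]
Let $r=\max(k,3)$. The hypothesis on $g$ gives $g\geq 2k+(4k-2)r$. For $\mu\in G$, the regions
\[
A_l=\mu S[1,k+lr],\qquad 0\leq l\leq 4k-2,
\]
therefore belong to $\RR$. The integers $\delta(A_l)$ are non-decreasing and grow by at most $4k-4$ in total. So at least two of the $4k-2$ intervals $[A_{l-1},A_l]$ are tight. By Claim 1 there are translates $X_1,X_2$ of $X$, disjoint from each other and from $\mu X$, with $\delta(X_1),\delta(X_2)\geq0$. Then
\[
0\leq\delta(X_1)\leq\delta(X_2^c)\leq-\delta(X_2)\leq0,
\]
so $[X_1,X_2^c]$ is tight. Applying Claim 1 to this interval gives $\delta(\mu X)\geq0$.

As $\mu$ is arbitrary, $\delta\geq0$ on $\RR$. Since $\delta(C)+\delta(C^c)\leq0$, we get $\delta=0$, and Proposition \ref{global} applies.
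\end{proof}

In the rest of this section we are in the setting of Theorem \ref{half}. Thus $G=\Mod(H_g)$, and $\Gamma'=\phi(\Gamma)$ has finite index in a normal subgroup $N'\subset\Tw(H_g)$ of $G$.

Recall that if a meridian crosses a multicurve of meridians, it contains a \emph{wave}. This is an arc $w$ which meets the multicurve only at its ends, both on the same side of one curve $d$, such that a neighborhood of $d\cup w$ is a pair of pants bounded by three meridians. It comes from an outermost arc of intersection of the disks.

\begin{lemma}\label{absorb}
If a connected domain $F$ contains an active component $Q$ of a subgroup of $\Gamma'$, then $\supp\Gamma'_F=F$.
\end{lemma}

\begin{proof}
Choose $f\in\Gamma'$ which preserves $Q$ and is pseudo-Anosov on it. We regard $Q$ as a compact surface, and first show that it contains a non-peripheral meridian. Assume it does not. Then at most one boundary circle of $Q$ is a meridian, because a band sum of two would be non-peripheral.

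If there is none, $\pi_1Q$ injects in the free group $\pi_1H_g$ by the loop theorem. For a non-peripheral curve $a\subset Q$, the curves $f^n(a)$ are all conjugate in $\pi_1H_g$, because $f\in\Tw(H_g)$. They are pairwise non-conjugate in $\pi_1Q$. This is impossible, since the finite core graph of a finitely generated subgroup of a free group has only finitely many loops with a given label.

If one boundary circle bounds a disk $D$, the loop theorem shows that $\pi_1(Q\cup D,x)$ injects in $\pi_1(H_g,x)$, where $x\in D$. Represent $f$ by a homeomorphism of $H_g$ fixing $D$ pointwise. It acts on $\pi_1(H_g,x)$ as conjugation by some $w$. Let $\tilde f$ be its lift to the universal cover which fixes the lift $\tilde D$ of $D$ containing the base point. Then $w^{-1}\tilde f$ commutes with the deck group, so it fixes every end. Each lift of $D$ is determined by the partition of the ends which it induces. Hence $w\tilde D=\tilde D$ and $w=1$. So $f$ acts trivially on $\pi_1(Q\cup D,x)$ and is trivial on the interior of $Q$, a contradiction.

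Let $d\subset Q$ be a non-peripheral meridian. The meridians $f^n(d)$ fill $Q$, and the cubes of their twists lie in $G_F$. So $Q$ lies in an active component $W$ of $G_F$. Two of these meridians cross, and a wave gives a pair of pants $P\subset Q$ bounded by meridians $d_1,d_2,d_3$. Let $F_i$ be the component containing $P$ of $F$ cut along $d_i$. If $\chi(F_i)=-1$, then $P$ has full area in $F_i$. Otherwise we apply Theorem B to the pushes of $d_i$ in $F_i$, and Lemma \ref{supp}(a) shows that the interior of $F_i$ lies in $W$. Each component of $F\setminus P$ is adjacent to some $d_j$, and so lies in $F_i$ for $i\neq j$. Therefore the closure of $W$ is $F$.

The commutator $[f,t_d]=t_{f(d)}t_d^{-1}$ belongs to $N'$, is supported in $Q$ and has infinite order there. So the normal subgroup $N'_F$ of $G_F$ has non-trivial restriction to $W$. By Theorem A, $W$ is active for $\Gamma'_F$.
\end{proof}

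\begin{proposition}\label{twisttight}
In the setting of Theorem \ref{half}, every interval in $\RR$ is tight.
\end{proposition}

\begin{proof}
For a domain $F$ as in Lemma \ref{absorb}, put $F\fl=\supp\phi^{-1}(\Gamma'_F)$. By Lemmas \ref{supp}(c) and \ref{absorb}, $F\fl$ overlaps $C\in\RR$ exactly when $F$ overlaps $C\sh$, and $F_1\fl$ overlaps $F_2\fl$ exactly when $F_1$ overlaps $F_2$.

We first show that $C\sh$ is a region with complement $(C^c)\sh$. Let $F$ be a component of $((C^c)\sh)^c$ which overlaps $C\sh$. It contains an active component of $\phi(\Gamma_C)$ and is preserved by this group. So $F\fl$ is a non-empty $\Gamma_C$-invariant domain in $C$, and $F\fl=C$ by Lemma \ref{active}. By Lemma \ref{supp}(b), the commutator subgroup of $\phi^{-1}(\Gamma'_F)$ lies in $\Gamma_C$, which gives $F\subset C\sh$. There is only one such $F$, because two of them would be disjoint and have the same $F\fl$. Thus $C\sh$ is a component of $((C^c)\sh)^c$. By symmetry $(C^c)\sh$ is a component of $(C\sh)^c$. These two connected domains have the same boundary, so their union is $S$.

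Now let $D$ cover $C$ in $\RR$, and suppose $|D\sh|\geq|C\sh|+2$. By Lemma \ref{graded} there is a region $F$ with $C\sh\subsetneq F\subsetneq D\sh$. Lemma \ref{absorb} applies to $F$ and to $F^c$. The domain $F\fl$ contains $C$, because $\Gamma'_F$ contains the commutator subgroup of $\phi(\Gamma_C)$. It overlaps $C^c$ and is disjoint from $D^c$. As $|D|=|C|+1$, we get $F\fl=D$. But $(F^c)\fl$ overlaps $D$ and is disjoint from $F\fl$, a contradiction. So $\delta(C)=\delta(D)$, and Lemma \ref{graded} finishes the proof.
\end{proof}

\section{Extension to the Handlebody}\label{handlebody}

Let $G=\Mod(H_g)$. It remains to see that $\Gamma$ extends over only one handlebody.

\begin{proposition}\label{unique}
If $h\in\Mod^\pm(S)$ and $h\Gamma h^{-1}\subset\Mod^\pm(H_g)$, then $h\in\Mod^\pm(H_g)$.
\end{proposition}

In the next two lemmas $V$ is an arbitrary handlebody with boundary $S$. The first is a familiar consequence of the theory of the characteristic submanifold, for which we give a direct proof. The second uses the wave argument of Kobayashi \cite{Ko}.

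\begin{lemma}\label{compress}
Let $T\subset S$ be a one-holed torus and $Q=T^c$. If a class $f$ which is supported in $Q$ and pseudo-Anosov there extends over $V$, then $Q$ contains a meridian of $V$, possibly $\partial Q$.
\end{lemma}

\begin{proof}
Assume not. Then $T$ contains no meridian either, since otherwise $\partial T$ would be one. Take a base point on $\partial T$, and let $s$ be the boundary loop. By the loop theorem, $L=\pi_1Q$ and $\pi_1T$ inject in the free group $\pi_1V$. The class $f$ induces an automorphism of $\pi_1V$ which preserves $L$ and fixes $\pi_1T$ pointwise. The $f$-periodic elements of $L$ form a subgroup which contains $s$ and consists of peripheral elements, so this subgroup is $\langle s\rangle$.

In the amalgam $\pi_1S=L*_{\langle s\rangle}\pi_1T$, a meridian is conjugate to a product $u_1a_1\cdots u_na_n$ with $n\geq1$, $u_i\in L\setminus\langle s\rangle$ and $a_i\in\pi_1T\setminus\langle s\rangle$. Hence
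\[
f^m(u_1)a_1\cdots f^m(u_n)a_n=1\quad\text{in }\pi_1V,\ \text{for all }m.
\]
The lengths of the $f^m(u_i)$ tend to infinity. Along a subsequence, $f^m(u_i)^{-1}$ and $f^m(u_i)$ converge to points $\xi_i$ and $\eta_i$ of the limit set of $L$. If $\xi_i\neq a_i\eta_{i+1}$ for all $i<n$, the cancellation in the product would be bounded, which is absurd. So for some $a=a_i$ the limit sets of $L$ and $aLa^{-1}$ meet. These are finitely generated subgroups of a free group, so $J=L\cap aLa^{-1}$ is non-trivial and finitely generated. It is also $f$-invariant.

By \cite{Sc}, $J$ is the fundamental group of a subsurface of a finite cover of $Q$. A power of $f$ lifts to a pseudo-Anosov class which preserves this subsurface. So $J$ has finite index in $L$ or is cyclic, and in the second case its generator is periodic. In both cases $s^p\in J$ for some $p\neq0$. Then $a^{-1}s^pa$ belongs to $L$ and is fixed by $f$, so it is a power of $s$. In the free group $\pi_1T$ this forces $a\in\langle s\rangle$, a contradiction.
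\end{proof}

\begin{lemma}\label{seams}
If a non-separating curve $c$ is not a meridian of $V$, it lies in a one-holed torus $T$ such that $T^c$ contains no meridian of $V$.
\end{lemma}

\begin{proof}
Let $S_c$ be $S$ cut along $c$, and let $\mathcal D$ be a maximal multicurve of meridians of $V$ in $S_c$. Consider the measured laminations $\lambda$ on $S_c$ such that $i(\lambda,d)>0$ for all $d\in\mathcal D$, and such that these numbers satisfy the strict triangle inequalities in each pair of pants bounded by curves of $\mathcal D$. They form a non-empty open set. The orbit of any curve is dense in the space of projective measured laminations (see \cite[Expos\'e 6]{FLP}). So the set contains a curve $s$ which bounds a pair of pants with the two copies of $c$. In $S$, it bounds a one-holed torus $T\supset c$.

The curve $s$ crosses each curve of $\mathcal D$. Any other meridian in $S_c$ crosses $\mathcal D$, so it has a wave $w$ with ends on some $d\in\mathcal D$. By maximality, the pair of pants around $d\cup w$ is bounded by curves of $\mathcal D$. The triangle inequalities give an arc of $s$ joining its other two boundary circles, and this arc crosses $w$. So $s$ crosses every meridian in $S_c$, and none of them lies in $T^c$.
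\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Let $V$ be the handlebody whose meridians are the preimages under $h$ of those of $H_g$. Then $\Gamma$ extends over $V$. Let $c$ be a non-separating meridian of $H_g$. Every one-holed torus $T\supset c$ is bounded by a meridian of $H_g$, so $T^c$ contains a translate of $X$. By Lemmas \ref{active} and \ref{compress}, $T^c$ contains a meridian of $V$. By Lemma \ref{seams}, $c$ is a meridian of $V$. So $h$ takes a system of meridians cutting $H_g$ into a ball to another such system, and therefore extends over $H_g$.
\end{proof}

Theorem \ref{main} now follows from Theorem \ref{general} and Proposition \ref{unique}. Theorem \ref{half} follows from Propositions \ref{global}, \ref{twisttight} and \ref{unique}.

\begin{proof}[Proof of Corollaries \ref{comm} and \ref{examples}]
By Theorem \ref{main} or Theorem \ref{half}, each isomorphism between finite index subgroups of $N$ is conjugation by exactly one element of $\Mod^\pm(H_g)$. So both natural maps are bijective. If $g\geq4k^2+6$, each injection $N\to\Mod^\pm(H_g)$ is such a conjugation, and its image is $N$ by normality. This proves Corollary \ref{comm}.

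The twist about the boundary of the first handle shows that $K(H_g)$ has genus at most $2$. By Lemmas \ref{active} and \ref{supp}(b), so does each term of its derived series. Each group in Corollary \ref{examples} is normal in $\Mod^\pm(H_g)$ and contains one of these terms; for the Johnson filtration, this holds because its successive quotients are abelian. Now apply Corollary \ref{comm} with $k=2$.
\end{proof}

\end{document}
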